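\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}

\newcommand{\alp}{{\bm\alpha}}
\newcommand{\la}{{\bm\lambda}}
\newcommand{\muu}{{\bm\mu}}
\newcommand{\nuu}{{\bm\nu}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\FI}{{\mathrm{FI}}}
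\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\VI}{{\mathrm{VI}}}
\newcommand{\VIC}{{\mathrm{VIC}}}
\newcommand{\one}{{\mathbf{1}}}

\title[The optimal stable range]{The optimal stable range for decompositions of representations of the finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a VIC-module in characteristic zero which is generated in degree $\leqslant d$ and related in degree $\leqslant r$ is representation stable for $n\geqslant\max\{3d,\,d+r\}$, and that this range is optimal for all $d$, $r$ and all finite fields. For the permutation representation of $\GL_n(\F_q)$ on $\GL_n(\F_q)/\GL_{n-m}(\F_q)$, we find all irreducible constituents and the exact value of $n$ at which each multiplicity stabilizes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q$ is a prime power, $G_n=\GL_n(\F_q)$, and representations are taken over an algebraically closed field $\kk$ of characteristic zero. Gan and Watterlond \cite{GW} proved that the irreducible decomposition of the permutation representation $\kk[G_n/G_{n-m}]$ is stable for $n\geqslant 3m$. These representations form the free $\VIC$-modules, and they deduced that every finitely generated $\VIC$-module has an eventually stable decomposition, without giving a range. In this paper, we determine exactly when each multiplicity in $\kk[G_n/G_{n-m}]$ stabilizes, and we extend the bound $3m$ to an optimal bound for all finitely generated $\VIC$-modules. We begin with the notation needed for the statements, which mostly follows \cite{GW}.

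Let $\CC$ be the set of isomorphism classes of cuspidal irreducible representations of the groups $G_n$, $n\geqslant1$, and put $\deg\rho=n$ if $\rho$ is a representation of $G_n$. By a \emph{label} we mean a function $\la$ from $\CC$ to the set of partitions for which
\[
\|\la\|=\sum_{\rho\in\CC}\deg\rho\cdot|\la(\rho)|
\]
is finite. The irreducible representations of $G_n$ are indexed by the labels $\muu$ with $\|\muu\|=n$ (see \cite{Green} and \cite[\S9]{Zelevinsky}); we denote them by $\varphi(\muu)$. Let $\iota\in\CC$ be the trivial representation of $G_1$. The parts of $\la(\iota)$ are written $\lambda_1\geqslant\lambda_2\geqslant\cdots$, and similarly for other letters. For $n\geqslant\|\la\|+\lambda_1$, the label $\la[n]$ takes the value $(n-\|\la\|,\lambda_1,\lambda_2,\ldots)$ at $\iota$ and agrees with $\la$ elsewhere. The trivial representation of $G_n$ is $\iota_n=\varphi(\varnothing[n])$.

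\begin{definition}
For each $n\geqslant0$, let $V_n$ be a finite dimensional representation of $G_n$. Denote by $c_n(\la)$ the multiplicity of $\varphi(\la[n])$ in $V_n$, with $c_n(\la)=0$ if $\la[n]$ is undefined. The \emph{multiplicity stability degree} of $\{V_n\}$ is the least $N\geqslant0$ such that $c_n(\la)=c_N(\la)$ for all $n\geqslant N$ and all $\la$.
\end{definition}

We say that a label $\la$ is \emph{$m$-bounded} if $\|\la\|\leqslant 2m$ and every part of every partition $\la(\rho)$ is at most $m$.

\begin{theorem}\label{permutation theorem}
Fix $m\geqslant0$. Let $V_n=\kk[G_n/G_{n-m}]$ for $n\geqslant m$, and $V_n=0$ for $n<m$.
\begin{itemize}
\item[(i)] One has $c_n(\la)\neq0$ if and only if $\la$ is $m$-bounded and $n\geqslant\max\{m,\,\|\la\|+\lambda_1\}$.
\item[(ii)] If $\la$ is $m$-bounded, then $c_n(\la)$ is non-decreasing in $n$, and it first attains its final value at
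\[
n=\min\{m+\|\la\|,\ 2m+\lambda_1\}.
\]
\item[(iii)] The multiplicity stability degree of $\{V_n\}$ equals $3m$.
\end{itemize}
\end{theorem}

The proof also gives a formula for the multiplicities, valid for every $n$; see \eqref{multiplicity formula}.

We now turn to $\VIC$-modules, which were introduced by Putman and Sam \cite{PS}. An object of the category $\VIC$ is a finite dimensional $\F_q$-vector space. A morphism $X\to Y$ is a pair $(f,K)$ consisting of a linear injection $f:X\to Y$ and a complement $K$ of $f(X)$, and the composite of $(f,K)$ with $(g,L)$ is $(gf,\,g(K)\oplus L)$. A \emph{$\VIC$-module} is a functor $V$ from $\VIC$ to $\kk$-vector spaces. It yields representations $V_n=V(\F_q^n)$ of $G_n$, and $G_n$-equivariant maps $\phi_n:V_n\to V_{n+1}$ induced by the standard inclusion with its standard complement. The free module $P(m)=\kk\Hom_{\VIC}(\F_q^m,-)$ has $P(m)_n\cong\kk[G_n/G_{n-m}]$ for $n\geqslant m$.

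\begin{definition}\label{presentation}
A $\VIC$-module $V$ is \emph{presented in degrees $(d,r)$} if there is an exact sequence $P^1\to P^0\to V\to0$, where $P^0$ is a finite direct sum of modules $P(m)$ with $m\leqslant d$, and $P^1$ is a finite direct sum of modules $P(m)$ with $m\leqslant r$.
\end{definition}

By the noetherian property \cite{GL-Noetherian, PS}, every finitely generated $\VIC$-module has such a presentation. Our main result is the following.

\begin{theorem}\label{main theorem}
Let $d,r\geqslant0$ and $N=\max\{3d,\,d+r\}$. Let $V$ be a $\VIC$-module presented in degrees $(d,r)$.
\begin{itemize}
\item[(i)] The multiplicity stability degree of $\{V_n\}$ is at most $N$. More precisely, $c_n(\la)=0$ for all $n$ unless $\la$ is $d$-bounded, and $c_n(\la)$ is independent of $n$ for
\[
n\geqslant\max\bigl\{d+\|\la\|,\ r+\min\{d,\|\la\|\}\bigr\}.
\]
\item[(ii)] For $n\geqslant N$, the map $\phi_n$ is injective, and its image generates $V_{n+1}$ as a representation of $G_{n+1}$.
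\item[(iii)] There are virtual characters $\xi_i$ of $G_i$, for $0\leqslant i\leqslant 2d$, such that for all $n\geqslant N$ and $g\in G_n$,
\[
\tr(g\mid V_n)=\sum_W\xi_{\dim W}(g|_W),
\]
where $W$ runs over the $g$-stable subspaces of $\F_q^n$ of dimension at most $2d$. In particular, $\dim V_n$ is given for $n\geqslant N$ by a polynomial in $q^n$ of degree at most $2d$.
\end{itemize}
Moreover, for every $d$, $r$ and $q$, there is a $\VIC$-module presented in degrees $(d,r)$ whose multiplicity stability degree equals $N$.
\end{theorem}

Parts (i) and (ii) say that $V$ is representation stable from degree $N$ onwards, in the sense of \cite{CF, GW}. The bound $3m$ of \cite{GW} is the case $V=P(m)$.

Let us compare Theorem \ref{main theorem} with later quantitative work. For $\VI$-modules, which are the $\VIC$-modules on which the action of a morphism does not depend on its complement, Gan and Li \cite{GL-Bounds} obtained the range $\max\{2d,\,d+r\}$ from the shift theorem of Nagpal \cite{Nagpal}; here $d$ and $r$ refer to a presentation over $\VI$. For $\VIC$-modules, Patzt \cite{Patzt} and Miller and Wilson \cite{MW} used double cosets to bound the degree from which coinvariants stabilize. Arguments of that kind treat $P^0$ and $P^1$ separately, and the version of them in Lemma \ref{free lemma} leads to the range $2d+\max\{d,r\}$. This exceeds $N$ whenever $r>d>0$. To reach the optimal range, one has to use the fact that the relations lie inside a free module generated in degree $\leqslant d$. We do so by means of a vanishing theorem for functions on spaces of linear maps (Proposition \ref{vanishing}), which is the main new ingredient of the paper.

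\section{Permutation representations of finite general linear groups}

\subsection{Pieri's formula and the branching rule}
We write $\times$ for parabolic induction and $\binom{m}{j}_q$ for the number of $j$-dimensional subspaces of $\F_q^m$. Fix a nontrivial additive character $\psi:\F_q\to\kk^\times$.

\begin{notation}
For labels $\la$ and $\nuu$, write $\la\preceq\nuu$ if they agree away from $\iota$ and
\[
\nu_1\geqslant\lambda_1\geqslant\nu_2\geqslant\lambda_2\geqslant\cdots.
\]
Write $\la\nearrow\nuu$ if $\nuu(\rho)_i-\la(\rho)_i\in\{0,1\}$ for all $\rho$ and $i$.
\end{notation}

The following is Pieri's formula, rewritten in terms of the labels $\la[n]$; see \cite[\S9]{Zelevinsky} or \cite[\S2]{GW-VI}.

\begin{fact}\label{pieri}
If $\|\nuu\|\leqslant n$, then
\[
\varphi(\nuu)\times\iota_{n-\|\nuu\|}\cong\bigoplus_{\substack{\la\preceq\nuu\\ \|\la\|+\nu_1\leqslant n}}\varphi(\la[n]).
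\]
\end{fact}

We also use the branching rule of Thoma \cite{Thoma} and Zelevinsky \cite[Corollary 13.8]{Zelevinsky}.

\begin{fact}\label{branching}
Let $\|\muu\|=n$ and $\|\nuu\|=n-1$. The restriction of $\varphi(\muu)$ to $G_{n-1}$ contains $\varphi(\nuu)$ if and only if there is a label $\alp$ with $\alp\nearrow\muu$ and $\alp\nearrow\nuu$.
\end{fact}

\subsection{Decomposition into parabolically induced representations}
For $0\leqslant j\leqslant m$, let $U_{m,j}\subset G_{m+j}$ be the abelian group of matrices
\[
\begin{pmatrix}1_m&a\\0&1_j\end{pmatrix},\qquad a\in\Hom(\F_q^j,\F_q^m).
\]
Its characters are $a\mapsto\psi(\tr(pa))$ with $p\in\Hom(\F_q^m,\F_q^j)$. We say that such a character has \emph{full rank} if $p$ is surjective. The characters of full rank are conjugate under $G_m\times G_j$, so they all induce the same representation of $G_{m+j}$. We denote it by $\Gamma_{m,j}$. If $\|\nuu\|=m+j$, let $\gamma_m(\nuu)$ be the multiplicity of $\varphi(\nuu)$ in $\Gamma_{m,j}$.

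\begin{proposition}\label{decomposition}
For every $n\geqslant m$, one has
\[
\kk[G_n/G_{n-m}]\cong\bigoplus_{j=0}^{\min\{m,\,n-m\}}\left(\Gamma_{m,j}\times\iota_{n-m-j}\right)^{\oplus\binom{m}{j}_q}.
\]
\end{proposition}

\begin{proof}
Let $A=\F_q^m$ and $X=\F_q^n$. Identify $G_n/G_{n-m}$ with the set of pairs $(f,g)\in\Hom(A,X)\times\Hom(X,A)$ such that $gf=1_A$. The partial Fourier transform
\[
\widehat u(f,f')=\sum_g u(f,g)\,\psi(\tr(gf'))
\]
is a $G_n$-isomorphism from the functions on $\Hom(A,X)\times\Hom(X,A)$ to the functions on $\Hom(A,X)^2$. A function $u$ is supported on the set $gf=1_A$ if and only if
\begin{equation}\label{equivariance}
\widehat u(f,f'+fa)=\psi(\tr a)\,\widehat u(f,f')\quad\mbox{for all }a\in\End(A).
\end{equation}
In that case $\widehat u(f,f')=0$ unless $f$ is injective. The subspace $A_0=(f')^{-1}(f(A))$ is unchanged by $G_n$ and by the substitutions $f'\mapsto f'+fa$. The space of solutions of \eqref{equivariance} is therefore a direct sum of representations indexed by the subspaces $A_0\subset A$.

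Fix $A_0$ of codimension $j$. The additive group $\End(A)$ acts freely on the corresponding pairs $(f,f')$. In each orbit, the pairs with $f'(A_0)=0$ form a single orbit of the subgroup $\Hom(A/A_0,A)$. Such pairs are the same as injective maps $A\oplus A/A_0\to X$. On these maps, $\Hom(A/A_0,A)$ acts by precomposition with $U_{m,j}$, and $a\mapsto\psi(\tr a)$ is a character of full rank. Thus the summand indexed by $A_0$ is the space of functions on injective maps $\F_q^{m+j}\to X$ which transform under $U_{m,j}$ by this character. It is zero if $m+j>n$. Otherwise, sorting the maps by their images identifies it with $\Gamma_{m,j}\times\iota_{n-m-j}$.
\end{proof}

By Proposition \ref{decomposition} and Fact \ref{pieri}, the multiplicities in Theorem \ref{permutation theorem} are
\begin{equation}\label{multiplicity formula}
c_n(\la)=\sum_{j=0}^m\binom{m}{j}_q\sum_{\substack{\nuu\succeq\la,\ \|\nuu\|=m+j\\ \|\la\|+\nu_1\leqslant n}}\gamma_m(\nuu).
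\end{equation}
This holds for every $n\geqslant0$, since the conditions on $\nuu$ force $\|\nuu\|\leqslant n$ and $\|\la\|+\lambda_1\leqslant n$. We next decide which terms are nonzero.

\begin{lemma}\label{support lemma}
Let $0\leqslant j\leqslant m$ and $\|\nuu\|=m+j$. Then $\gamma_m(\nuu)\neq0$ if and only if $\nuu$ is $m$-bounded.
\end{lemma}

\begin{proof}
If $\gamma_m(\nuu)\neq0$, then by \eqref{multiplicity formula} the representation $\varphi(\nuu[n])$ has a nonzero $G_{n-m}$-fixed vector for large $n$. By Fact \ref{branching}, each of the $m$ restriction steps changes the length of each row by at most one. Hence $\nuu$ is $m$-bounded.

For the converse, let $\la^-$ be the label obtained from a label $\la$ by deleting the first column of every Young diagram. For $t\geqslant\|\la^-\|$, let $\la^{(t)}$ be obtained from $\la^-$ by appending $t-\|\la^-\|$ rows of length one to the diagram at $\iota$. Then $\|\la^{(t)}\|=t$, $\la^-\nearrow\la$ and $\la^-\nearrow\la^{(t)}$.

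We claim that if $\la$ is $m$-bounded, then $\varphi(\la[n])$ has a nonzero $G_{n-m}$-fixed vector for large $n$. This is clear for $m=0$. For $m\geqslant1$, put $t=\min\{\|\la\|,\,2m-2\}$. All rows of $\la$ have length at most $m$, so $\|\la^-\|\leqslant\frac{m-1}{m}\|\la\|\leqslant t$. The label $\la^{(t)}$ is $(m-1)$-bounded; note that it is empty if $m=1$. The first rows at $\iota$ of $\la[n]$ and $\la^{(t)}[n-1]$ have lengths $n-\|\la\|$ and $n-1-t$, which differ by at most one. Let $\alp$ be obtained by placing the shorter of these rows on top of $\la^-(\iota)$. Fact \ref{branching} shows that $\varphi(\la^{(t)}[n-1])$ occurs in the restriction of $\varphi(\la[n])$, and the claim follows by induction on $m$.

Now let $\nuu$ be $m$-bounded. If $j=m$, the only possible term in \eqref{multiplicity formula} for $c_n(\nuu)$ is $\gamma_m(\nuu)$, which is therefore nonzero by the claim. If $j=0$, then $\Gamma_{m,0}$ is the regular representation. If $0<j<m$, we use induction on $m$. The label $\nuu'=\nuu^{(m+j-1)}$ is $(m-1)$-bounded, so $\varphi(\nuu')$ contains a character of $U_{m-1,j}$ of full rank. By Fact \ref{branching}, $\varphi(\nuu')$ occurs in the restriction of $\varphi(\nuu)$ to $G_{m+j-1}$. Conjugate this subgroup into the lower right corner of $G_{m+j}$, so that $U_{m-1,j}\subset U_{m,j}$. Then $\varphi(\nuu)$ contains a character of $U_{m,j}$ whose restriction to $U_{m-1,j}$ has full rank. Such a character has full rank itself.
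\end{proof}

\subsection{Proof of Theorem \ref{permutation theorem}}
Let $S(\la)$ be the finite set of $m$-bounded labels $\nuu\succeq\la$ with $\|\nuu\|\geqslant m$. By \eqref{multiplicity formula} and Lemma \ref{support lemma}, each $\nuu\in S(\la)$ contributes a fixed positive integer to $c_n(\la)$ when $n\geqslant\|\la\|+\nu_1$, and there are no other contributions.

(i) If $c_n(\la)\neq0$, then $S(\la)$ is nonempty, so $\la$ is $m$-bounded; the inequality for $n$ is clear. Conversely, suppose that the conditions in (i) hold. If $\|\la\|\geqslant m$, then $\nuu=\la$ contributes. Otherwise $\|\la\|<m\leqslant n$. As $\nuu$ ranges over the labels with $\nuu\succeq\la$ and $\nu_1\leqslant n-\|\la\|$, the number $\|\nuu\|$ takes every value from $\|\la\|$ to $n$. A label with $\|\nuu\|=m$ is automatically $m$-bounded, so it contributes.

(ii) The sequence $c_n(\la)$ is non-decreasing, and it first attains its final value at $n=\|\la\|+\max\{\nu_1\mid\nuu\in S(\la)\}$. For $\nuu\in S(\la)$, one has $\nu_1\leqslant m$ and $2m-\nu_1\geqslant\|\nuu\|-\nu_1\geqslant\|\la\|-\lambda_1$. Hence
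\[
\nu_1\leqslant t:=\min\{m,\ 2m-\|\la\|+\lambda_1\}.
\]
Since $\la$ is $m$-bounded, $t\geqslant\lambda_1$. Replacing $\lambda_1$ by $t$ gives a label $\nuu\succeq\la$ with $\|\nuu\|=\min\{m+\|\la\|-\lambda_1,\,2m\}$, and this label lies in $S(\la)$. So the maximum is $t$, which proves (ii).

(iii) The number in (ii) is at most $3m$. It equals $3m$ for the label which is $(m,m)$ at $\iota$ and empty elsewhere. \qed

\section{A vanishing theorem}

\subsection{Notations}
In this section, $B$, $C$, $X$ and $Y$ are finite dimensional $\F_q$-vector spaces, and functions take values in $\kk$. We write $\Gr(B)$ for the set of all subspaces of $B$, and $\Sur(B,Y)$ for the set of surjective linear maps $B\to Y$. The symbol $\one[\,\cdot\,]$ equals $1$ if the enclosed condition holds and $0$ otherwise. For a finite group $U$, put $e_U=|U|^{-1}\sum_{u\in U}u$.

We need the following theorem of Howlett and Lehrer \cite[Theorem 2.4]{HL}.

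\begin{fact}\label{howlett lehrer}
Let $U$ and $U'$ be the unipotent radicals of two parabolic subgroups of $G=\GL(B)$ with a common Levi subgroup. Then right multiplication by $e_U$ is an isomorphism $\kk Ge_{U'}\to\kk Ge_U$.
\end{fact}

In particular, $e_U\in\kk Ge_{U'}e_U$. So in any representation of $G$, a $U$-fixed vector which is annihilated by $e_{U'}$ is zero.

\subsection{Functions of a subspace and a surjection}

\begin{lemma}\label{key lemma}
Let $d$ be an integer, and let $\Phi$ be a function on $\Gr(B)\times\Sur(B,Y)$ with the following two properties.
\begin{itemize}
\item[$(\mathrm{A}_d)$] If $h\in\Sur(B,Y)$ and $M\subset B$ has codimension at most $d$, then
\[
\sum_{K\subset M}\Phi(K,h)=0.
\]
\item[$(\mathrm{B}_d)$] If $K\subset M\subset B$ and $g\in\Sur(M,Y)$ satisfy $\dim g(K)+\codim_BM>d$, then
\[
\sum_{h|_M=g}\Phi(K,h)=0.
\]
\end{itemize}
Then $\Phi=0$.
\end{lemma}

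\begin{proof}
Taking $M=B$ in $(\mathrm{B}_d)$ gives
\begin{equation}\label{rank bound}
\Phi(K,h)=0\quad\mbox{if }\dim h(K)>d.
\end{equation}
This settles the case $d<0$. We use induction on $\dim B$, for all $d$ simultaneously, and assume $d\geqslant0$. Property $(\mathrm{A}_d)$ is equivalent to
\begin{equation}\label{A restated}
\sum_K\Phi(K,h)\,\one[t(K)=0]=0\quad\mbox{for all }h\mbox{ and all }t\in\Hom(B,\F_q^d).
\end{equation}

\emph{Step 1.} For a hyperplane $H\subset B$, define two functions on $\Gr(H)\times\Sur(H,Y)$ by
\[
\Phi^0_H(J,g)=\sum_{h|_H=g}\Phi(J,h),\qquad
\Phi^1_H(J,g)=\sum_{\substack{K\cap H=J\\ K\not\subset H}}\ \sum_{h|_H=g}\Phi(K,h).
\]
We show that both vanish. Since $\codim_BM=\codim_HM+1$ for $M\subset H$, the function $\Phi^0_H$ satisfies $(\mathrm{A}_{d-1})$ and $(\mathrm{B}_{d-1})$. Hence $\Phi^0_H=0$ by induction.

Fix $t_0\in\Hom(H,\F_q^d)$. The number of extensions of $t_0$ to $B$ which vanish on $K$ is $q^d\,\one[t_0(K)=0]$ if $K\subset H$, and $\one[t_0(K\cap H)=0]$ otherwise. Summing \eqref{A restated} over the extensions $t$ of $t_0$ and the extensions $h$ of $g$, we see that $q^d\Phi^0_H+\Phi^1_H$ satisfies $(\mathrm{A}_d)$. So $\Phi^1_H$ satisfies $(\mathrm{A}_d)$.

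Next, let $J\subset M\subset H$ and $g\in\Sur(M,Y)$ satisfy $\dim g(J)+\codim_HM>d$. If $K\cap H=J$ and $K\not\subset H$, then $\codim_B(M+K)=\codim_HM$, and every extension $g':M+K\to Y$ of $g$ has $g'(K)\supset g(J)$. Thus $(\mathrm{B}_d)$ applies to $K\subset M+K$ and $g'$. Summing over $g'$ and $K$ shows that $\Phi^1_H$ satisfies $(\mathrm{B}_d)$. Hence $\Phi^1_H=0$ by induction.

\emph{Step 2.} Suppose that $\Phi\neq0$, and let $s$ be the largest value of $\dim h(K)$ on the support of $\Phi$. By \eqref{rank bound}, $s\leqslant d$. Among the pairs $(K,h)$ in the support with $\dim h(K)=s$, fix one with $\dim K$ maximal. Then $\Phi(K',h)=0$ for every $K'\supsetneq K$.

Assume that $\dim K\leqslant d$, and choose $\tau:\F_q^d\to B$ with image $K$. Multiplying \eqref{A restated} by $\psi(\tr(t\tau))$ and summing over $t$ gives
\[
\sum_{K'\supset K}q^{\,d\codim_BK'}\,\Phi(K',h)=0.
\]
This is impossible, as exactly one term is nonzero. Therefore $\dim K>d\geqslant\dim h(K)$, and there is a nonzero vector $v\in K\cap\ker h$. (In particular, the lemma holds when $B=0$.)

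\emph{Step 3.} Choose a hyperplane $H$ not containing $v$. Let $U\subset\GL(B)$ consist of the elements which fix $v$ and act trivially on $B/\F_qv$. Let $U'$ consist of the elements which act trivially on $H$ and on $B/H$. These are the unipotent radicals of the stabilizers of $\F_qv$ and of $H$, which share the Levi subgroup $\GL(\F_qv)\times\GL(H)$. Define
\[
f(x)=\Phi(xK,\,hx^{-1})\qquad(x\in\GL(B)).
\]
Since $v\in K\cap\ker h$, we have $f(xu)=f(x)$ for $u\in U$. We claim that
\begin{equation}\label{opposite sum}
\sum_{u'\in U'}f(xu')=0\quad\mbox{for all }x\in\GL(B).
\end{equation}

Put $J=K\cap H$ and $g=h|_H$. Then $K=J\oplus\F_qv$, the map $g$ is surjective, and $g(J)=h(K)$ has dimension $s$. Every pair in the $U'$-orbit of $(K,h)$ appears in the sum defining $\Phi^1_H(J,g)$. Conversely, suppose that $(K_1,h_1)$ appears in this sum and $\Phi(K_1,h_1)\neq0$. By the maximality of $s$, we have $h_1(K_1)=g(J)$. Take a vector of $K_1$ lying in $v+H$; after subtracting a suitable element of $J$, we obtain a vector $v_1\in K_1\cap\ker h_1$ lying in $v+H$. The element $u'\in U'$ with $u'v=v_1$ then satisfies $(K_1,h_1)=(u'K,\,h(u')^{-1})$.

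It follows that $\sum_{u'}f(u')$ is a multiple of $\Phi^1_H(J,g)$, which is zero by Step 1. This argument used only that $\dim h(K)=s$, that $v\in K\cap\ker h$, and that $v\notin H$. It applies equally to $xK$, $hx^{-1}$, $xv$ and $xH$, which proves \eqref{opposite sum}.

Apply Fact \ref{howlett lehrer} to the right translation action on functions on $\GL(B)$. We obtain $f=0$, contradicting $f(1)=\Phi(K,h)\neq0$.
\end{proof}

\subsection{Sums of invariant functions}
We write elements of $\Hom(B,X\oplus C)$ as pairs $(h,t)$ with $h:B\to X$ and $t:B\to C$. Given a decomposition $X=X_0\oplus X_1$, we regard $\GL(X_1\oplus C)$ as a subgroup of $\GL(X\oplus C)$ acting trivially on $X_0$.

\begin{proposition}\label{vanishing}
Suppose that $\dim X\geqslant\dim B$ and $\dim C\geqslant d\geqslant0$. Let $F$ be a finite sum of functions on $\Hom(B,X\oplus C)$, each of which is invariant under $\GL(X_1\oplus C)$ for some decomposition $X=X_0\oplus X_1$ with $\dim X_0\leqslant d$; the decomposition may depend on the summand. If $F(h,t)=0$ whenever $t$ has rank at most $d$, then $F=0$.
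\end{proposition}

\begin{proof}
For a decomposition $X=X_0\oplus X_1$, let $\pi:X\to X_0$ be the projection. The $\GL(X_1\oplus C)$-orbit of $(h,t)$ is determined by the map $\pi h$ and the subspace $h^{-1}(X_0)\cap\ker t$. By M\"obius inversion on $\Gr(B)$, we may therefore write
\[
F(h,t)=\sum_{K\in\Gr(B)}F_K(h)\,\one[t(K)=0],
\]
where each $F_K$ is a linear combination of functions of the form
\begin{equation}\label{basic function}
h\longmapsto\one[\pi h=a]\cdot\one[h(K)\subset X_0],
\end{equation}
for various decompositions with $\dim X_0\leqslant d$ and various $a\in\Hom(B,X_0)$.

Suppose that some $F_K$ is nonzero. Among the images of the maps $h$ such that $F_K(h)\neq0$ for some $K$, choose a subspace $Y\subset X$ of largest dimension. Put $\Phi(K,h)=F_K(h)$ for $h\in\Sur(B,Y)$, so that $\Phi\neq0$. Every subspace of $B$ of codimension at most $d$ is the kernel of a map $t:B\to C$. Hence $\Phi$ satisfies $(\mathrm{A}_d)$. We shall verify $(\mathrm{B}_d)$, which contradicts Lemma \ref{key lemma}.

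Let $K\subset M$ and $g\in\Sur(M,Y)$ be as in $(\mathrm{B}_d)$, and write $B=M\oplus E$. Since
\[
\dim E=\dim B-\dim M\leqslant\dim X-\dim Y,
\]
there is a surjection $\eta:X\to E$ with $\eta(Y)=0$. The extensions of $g$ to maps $B\to X$ are the maps $g\oplus y$ with $y\in\Hom(E,X)$. By the choice of $Y$, one has $F_K(g\oplus y)=0$ unless $y(E)\subset Y$, and in that case $\eta y=0$. Consequently
\[
\sum_{h|_M=g}\Phi(K,h)=\sum_{y\in\Hom(E,X)}F_K(g\oplus y)\,\psi(\tr(\eta y)).
\]

Consider the contribution of a function \eqref{basic function} to the right hand side. It is zero unless $g(K)\subset X_0$. Since $K\subset M$, the function is unchanged when $y$ is translated by an element of $\Hom(E,X_1)$, so the contribution is also zero unless $\eta(X_1)=0$. If both conditions held, $\eta$ would induce a surjection $X_0/g(K)\to E$. This would give $\dim g(K)+\dim E\leqslant d$, contrary to the hypothesis in $(\mathrm{B}_d)$. Hence every contribution is zero, as required.
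\end{proof}

\section{The stable range for VIC-modules}

\subsection{Notations}
Fix $b\geqslant0$ and let $B=\F_q^b$. Write $\Fun(S)$ for the space of $\kk$-valued functions on a finite set $S$. For a $\VIC$-module $V$, put
\[
T_n(V)=\Hom_{G_n}\bigl(V_n,\ \Fun(\Hom(B,\F_q^n))\bigr).
\]
This is a representation of $G_b$, and $T_n$ is an exact contravariant functor. We have natural $G_b$-equivariant maps
\[
\res_n:T_{n+1}(V)\longrightarrow T_n(V),\qquad(\res_n\theta)(x)=\theta(\phi_nx)|_{\Hom(B,\F_q^n)}.
\]

\subsection{Stability of the spaces $T_n(V)$}

\begin{lemma}\label{free lemma}
For the module $P(m)$, the map $\res_n$ is bijective when $n\geqslant m+b$.
\end{lemma}

\begin{proof}
Evaluation at the standard morphism $\F_q^m\to\F_q^n$ identifies $T_n(P(m))$ with the space of $\GL(\F_q^{n-m})$-invariant functions on $\Hom(B,\F_q^m\oplus\F_q^{n-m})$. Under this identification, $\res_n$ is restriction of functions. The orbits correspond to pairs $(a,K)$, where $a\in\Hom(B,\F_q^m)$ and $K\subset B$ has codimension at most $n-m$. For $n\geqslant m+b$ the condition on $K$ is vacuous, so the inclusion $\F_q^n\subset\F_q^{n+1}$ induces a bijection on orbits.
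\end{proof}

\begin{proposition}\label{T stable}
If $V$ is presented in degrees $(d,r)$, then $\res_n:T_{n+1}(V)\to T_n(V)$ is bijective for
\[
n\geqslant N(b):=\max\bigl\{d+b,\ r+\min\{d,b\}\bigr\}.
\]
\end{proposition}

\begin{proof}
Choose a presentation as in Definition \ref{presentation}, and let $R$ be the image of $P^1\to P^0$. The exact sequences
\[
0\longrightarrow T_n(V)\longrightarrow T_n(P^0)\longrightarrow T_n(R)\longrightarrow0
\]
are compatible with the maps $\res_n$. By Lemma \ref{free lemma}, $\res_n$ is bijective for $P^0$. By a diagram chase, it suffices to prove that $\res_n$ is injective for $R$.

If $b\leqslant d$, then $n\geqslant r+b$. Since $T_{n+1}(R)$ embeds in $T_{n+1}(P^1)$, injectivity follows from Lemma \ref{free lemma}.

Suppose that $b>d$. Then $\ell=n-d$ satisfies $\ell\geqslant b$ and $\ell\geqslant r$. Write $\F_q^{n+1}=X\oplus C$, where $X=\F_q^\ell$ and $C$ is spanned by the last $d+1$ standard basis vectors. Let $\theta\in T_{n+1}(R)$ satisfy $\res_n\theta=0$, and extend $\theta$ to a $G_{n+1}$-equivariant map on $P^0_{n+1}$.

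Let $x\in R_\ell$, let $x'$ be its image in $R_{n+1}$, and put $F=\theta(x')$. As an element of $P^0_\ell$, the vector $x$ is a linear combination of morphisms $(f,X_1):\F_q^m\to X$ with $m\leqslant d$. The image in $P^0_{n+1}$ of such a morphism is $(f,X_1\oplus C)$. It is fixed by the group $\GL(X_1\oplus C)$ attached to the decomposition $X=f(\F_q^m)\oplus X_1$. Hence $F$ is a sum of invariant functions of the kind considered in Proposition \ref{vanishing}; in particular, it is $\GL(C)$-invariant.

Since $x'\in\phi_n(R_n)$ and $\res_n\theta=0$, the function $F$ vanishes on $\Hom(B,\F_q^n)$. Any map $t:B\to C$ of rank at most $d$ can be moved by $\GL(C)$ into the $d$-dimensional space $C\cap\F_q^n$. So $F(h,t)=0$ for all such $t$, and Proposition \ref{vanishing} gives $F=0$. As $\ell\geqslant r$, the vectors $x'$ generate $R_{n+1}$ as a representation of $G_{n+1}$. Therefore $\theta$ vanishes on $R_{n+1}$.
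\end{proof}

\subsection{Proof of Theorem \ref{main theorem}}
Note that $N(b)$ is non-decreasing in $b$ and that $N(2d)=N$.

(i) Since $V$ is a quotient of $P^0$, Theorem \ref{permutation theorem}(i) shows that $c_n(\la)=0$ unless $\la$ is $d$-bounded. It remains to prove that for each $d$-bounded label $\nuu$, the number $c_n(\nuu)$ is constant for $n\geqslant N(\|\nuu\|)$. We use induction on $b=\|\nuu\|$.

Splitting $\Hom(B,\F_q^n)$ into injective and non-injective maps gives a direct sum decomposition of $T_n(V)$ which is respected by $\res_n$. For $n\geqslant b$, the functions on the injective maps form the representation
\begin{equation}\label{injective maps}
\bigoplus_{\|\muu\|=b}\bigl(\varphi(\muu)\times\iota_{n-b}\bigr)\boxtimes\varphi(\muu)^*
\end{equation}
of $G_n\times G_b$. By Proposition \ref{T stable}, the dimension of $\Hom_{G_n}(V_n,\varphi(\nuu)\times\iota_{n-b})$ is thus constant for $n\geqslant N(b)$. In this range, every $\la\preceq\nuu$ satisfies $\|\la\|+\nu_1\leqslant b+d\leqslant n$. So by Fact \ref{pieri}, this dimension equals
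\[
c_n(\nuu)+\sum_{\la\preceq\nuu,\ \la\neq\nuu}c_n(\la).
\]
The labels $\la$ in the sum are $d$-bounded and have $\|\la\|<b$. Their multiplicities are constant for $n\geqslant N(b)$ by induction, and hence so is $c_n(\nuu)$.

(ii) The image of $\phi_n$ generates $V_{n+1}$ for $n\geqslant d$, because this is true for $P^0$. Suppose that $n\geqslant N$ and that $\ker\phi_n$ contains a copy of $\varphi(\la[n])$. Take $b=\|\la\|\leqslant2d$. By Fact \ref{pieri} and \eqref{injective maps}, some $\theta\in T_n(V)$ is nonzero on this copy. Such a $\theta$ is not in the image of $\res_n$, contradicting Proposition \ref{T stable}.

(iii) If $\nuu$ is $d$-bounded and $n\geqslant3d$, Fact \ref{pieri} reads
\[
\varphi(\nuu)\times\iota_{n-\|\nuu\|}\cong\bigoplus_{\la\preceq\nuu}\varphi(\la[n]).
\]
This is a unitriangular system, indexed by the finite set of $d$-bounded labels, whose coefficients do not depend on $n$. Inverting it and using (i), we find integers $a_\nuu$ such that
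\[
V_n=\sum_{\|\nuu\|\leqslant2d}a_\nuu\,\bigl(\varphi(\nuu)\times\iota_{n-\|\nuu\|}\bigr)
\]
in the Grothendieck group of $G_n$, for all $n\geqslant N$. Let $\xi_i$ be the character of $\sum_{\|\nuu\|=i}a_\nuu\varphi(\nuu)$. The stated identity is then the formula for an induced character. Taking $g=1$ gives $\dim V_n=\sum_i\xi_i(1)\binom{n}{i}_q$, and $\binom{n}{i}_q$ is a polynomial of degree $i$ in $q^n$.

It remains to prove that the bound is attained. If $r\leqslant2d$, then $N=3d$, and we take $V=P(d)$ and apply Theorem \ref{permutation theorem}(iii).

Suppose that $r>2d$, so that $N=d+r$. Let $\sigma\in P(d)_r$ be the sum of all morphisms $\F_q^d\to\F_q^r$, let $R\subset P(d)$ be the submodule generated by $\sigma$, and let $V=P(d)/R$. Then $V$ is presented in degrees $(d,r)$. Let $\la$ be the label which is $(d)$ at $\iota$ and empty elsewhere. By Theorem \ref{permutation theorem}(ii), the multiplicity of $\varphi(\la[n])$ in $P(d)_n$ is constant for $n\geqslant2d$, and $N-1\geqslant2d$. It therefore suffices to show that $\varphi(\la[n])$ occurs in $R_n$ for $n=N$ but not for $n=N-1$.

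If $d=0$, then $R_{N-1}=0$. If $d>0$, then $R_{N-1}$ is generated by the image of $\sigma$, which is fixed by $G_r$. So $R_{N-1}$ is a quotient of $\kk[G_{N-1}/G_r]\cong P(d-1)_{N-1}$. As $\la$ is not $(d-1)$-bounded, $\varphi(\la[N-1])$ does not occur in it.

Finally, consider the map $(f,K)\mapsto f(\F_q^d)$ from $P(d)_N$ to the permutation representation $\iota_d\times\iota_r$ on the $d$-dimensional subspaces of $\F_q^N$. For each $r$-dimensional subspace $W$, the image of $R_N$ contains the sum of all $d$-dimensional subspaces of $W$. By a theorem of Kantor \cite{Kantor}, if $d\leqslant r\leqslant n-d$, then the incidence matrix of $d$-dimensional and $r$-dimensional subspaces of $\F_q^n$ has rank $\binom{n}{d}_q$ in characteristic zero. Hence $R_N$ maps onto $\iota_d\times\iota_r$, which contains $\varphi(\la[N])$ by Fact \ref{pieri}. Thus the multiplicities of $V$ satisfy $c_{N-1}(\la)>c_N(\la)$, and its multiplicity stability degree is $N$. \qed

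\subsection{Remarks}
We close by recording the sources of some of the ideas above and the scope of the results.

(i) Recovering multiplicities by a triangular argument with Pieri's formula, and deducing injectivity along with them, is the method of Church, Ellenberg and Farb \cite[Proposition 3.3.3]{CEF} for $\FI$-modules. It was adapted to the groups $G_n$ in \cite{GW-VI}. The summand of $T_n(V)$ coming from injective maps is dual to the space of coinvariants used there, so Proposition \ref{T stable} is a quantitative form of the weak stability of \cite{GW-VI, GW}. The class functions in Theorem \ref{main theorem}(iii) are the analogues of character polynomials studied by Gadish \cite{Gadish}; the existence of such a formula for $\VIC$-modules is raised as a question at the end of \cite{GW}.

(ii) The representation $\Gamma_{m,j}$ is the generalized Gelfand--Graev representation of Kawanaka \cite{Kawanaka} attached to the partition $(2^j,1^{m-j})$; see also \cite{AT}. The Fourier transform in Proposition \ref{decomposition} is a standard change of model for the Weil representation, in the spirit of the transfer of generalized Whittaker models in \cite{GZ}. Lemma \ref{support lemma} is closely related to the known comparison between the $U$-rank and the level of a character \cite{GLT, GH}. We included a proof for completeness and claim no novelty for that lemma.

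(iii) In \cite{MW}, generation and relation degrees are defined using direct summands of free modules. A finitely generated module with degrees $d$ and $r$ in that sense is presented in degrees $(d,\max\{d,r\})$ in ours. Replacing $r$ by $\max\{d,r\}$ does not change $N(b)$, so Theorem \ref{main theorem} holds with either convention. The optimality statement concerns multiplicities, and hence representation stability as a whole. We do not claim that $N$ is optimal for injectivity or for the dimension formula taken separately.

\begin{thebibliography}{99}

\bibitem{AT} S. Andrews and N. Thiem, \emph{The combinatorics of $\GL_n$ generalized Gelfand--Graev characters}, arXiv:1505.00763.

\bibitem{CEF} T. Church, J. S. Ellenberg and B. Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. 164 (2015), 1833--1910.

\bibitem{CF} T. Church and B. Farb, \emph{Representation theory and homological stability}, Adv. Math. 245 (2013), 250--314.

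\bibitem{Gadish} N. Gadish, \emph{Categories of FI type: a unified approach to generalizing representation stability and character polynomials}, J. Algebra 480 (2017), 450--486.

\bibitem{GL-Noetherian} W. L. Gan and L. Li, \emph{Noetherian property of infinite EI categories}, New York J. Math. 21 (2015), 369--382.

\bibitem{GL-Bounds} W. L. Gan and L. Li, \emph{Bounds on homological invariants of VI-modules}, arXiv:1710.10223.

\bibitem{GW-VI} W. L. Gan and J. Watterlond, \emph{A representation stability theorem for VI-modules}, arXiv:1602.00654.

\bibitem{GW} W. L. Gan and J. Watterlond, \emph{Stable decompositions of certain representations of the finite general linear groups}, arXiv:1605.08434.

\bibitem{GZ} R. Gomez and C.-B. Zhu, \emph{Local theta lifting of generalized Whittaker models associated to nilpotent orbits}, Geom. Funct. Anal. 24 (2014), 796--853.

\bibitem{Green} J. A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. 80 (1955), 402--447.

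\bibitem{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep, \emph{Character levels and character bounds}, arXiv:1708.03844.

\bibitem{GH} S. Gurevich and R. Howe, \emph{Ranks for representations of $\GL(n)$ over finite fields, their agreement, and positivity of Fourier transform}, arXiv:2107.02240.

\bibitem{HL} R. B. Howlett and G. I. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra 165 (1994), 172--183.

\bibitem{Kantor} W. M. Kantor, \emph{On incidence matrices of finite projective and affine spaces}, Math. Z. 124 (1972), 315--318.

\bibitem{Kawanaka} N. Kawanaka, \emph{Generalized Gelfand--Graev representations and Ennola duality}, in: Algebraic groups and related topics, Adv. Stud. Pure Math. 6 (1985), 175--206.

\bibitem{MW} J. Miller and J. C. H. Wilson, \emph{Quantitative representation stability over linear groups}, arXiv:1709.03638.

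\bibitem{Nagpal} R. Nagpal, \emph{VI-modules in non-describing characteristic, Part I}, arXiv:1709.07591.

\bibitem{Patzt} P. Patzt, \emph{Representation stability for filtrations of Torelli groups}, arXiv:1608.06507.

\bibitem{PS} A. Putman and S. V Sam, \emph{Representation stability and finite linear groups}, Duke Math. J. 166 (2017), 2521--2598.

\bibitem{Thoma} E. Thoma, \emph{Die Einschr\"ankung der Charaktere von $\GL(n,q)$ auf $\GL(n-1,q)$}, Math. Z. 119 (1971), 321--338.

\bibitem{Zelevinsky} A. V. Zelevinsky, \emph{Representations of finite classical groups: a Hopf algebra approach}, Lecture Notes in Math. 869, Springer, 1981.

\end{thebibliography}

\end{document}
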